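\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{KMS functions, the middle line of the strip\\ and the triangle wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and \'Olafsson characterized the form-valued positive definite functions
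on $\R$ that satisfy a KMS condition, and showed that their values at imaginary
times extend to reflection positive functions on $\R\rtimes\{\1,\tau\}$.
We give short, self-contained proofs of both theorems. The proofs start from the
middle line of the KMS strip, where the function is real. The modular conjugation
then becomes complex conjugation, and the reflection positive extension becomes
an integral of exponentials of the triangle wave.
\end{abstract}

\section{Introduction}

This note concerns the two main results of Neeb and \'Olafsson in \cite{NO19}.
They tie the \emph{Kubo--Martin--Schwinger (KMS) condition} for thermal
equilibrium to modular theory and to \emph{reflection positivity} on the circle.

Fix $\beta>0$ and a real vector space $V$. Let $\Bil(V)$ denote the
complex-valued bilinear forms on $V$, and $\Bil^+(V)$ those whose sesquilinear
extension to $V_\C$ is positive semidefinite. A kernel
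$K\colon X\times X\to\Bil(V)$ is \emph{positive definite} if the scalar kernel
$K(x,y)(v,w)$ on $X\times V$ is. A function $\psi$ on a group is positive
definite if the kernel $\psi(gh^{-1})$ is. A property holds \emph{pointwise} if
it holds after evaluation in each pair $(v,w)$.

Put $\cS_\beta:=\{z\in\C: 0<\Im z<\beta\}$. An \emph{analytic extension} of
$\psi\colon\R\to\Bil(V)$ is a pointwise continuous extension to
$\oline{\cS_\beta}$ that is pointwise holomorphic on $\cS_\beta$; no growth
condition is imposed. The \emph{$\beta$-KMS condition} asks for an analytic
extension with
\[ \psi(t+i\beta)=\oline{\psi(t)}\quad\text{for}\quad t\in\R. \]
A closed real subspace $W$ of a complex Hilbert space is \emph{standard} if the
sum $W+iW$ is direct and dense. Its \emph{modular objects} $(\Delta,J)$ come from
the polar decomposition $S_W=J\Delta^{1/2}$ of the operator
$S_W(\xi+i\eta):=\xi-i\eta$, $\xi,\eta\in W$.

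\begin{thm}[KMS functions; {\cite[Thm.~1.1]{NO19}}]\label{thm:kms}
For a pointwise continuous positive definite function
$\psi\colon\R\to\Bil(V)$, each of the following conditions implies the others:
\begin{itemize}
\item[\rm(i)] The $\beta$-KMS condition holds for $\psi$.
\item[\rm(ii)] $\psi(t)(v,w)=\la j(v),\Delta^{-it/\beta}j(w)\ra$ for all
$t\in\R$ and $v,w\in V$, where $j$ is a linear map from $V$ into a standard
subspace $V_1$ with modular operator $\Delta$.
\item[\rm(iii)] $\psi(t)=\int_\R e^{it\lambda}\,d\mu(\lambda)$ for a
$\Bil^+(V)$-valued regular Borel measure $\mu$ with
$d\mu(-\lambda)=e^{-\beta\lambda}\,d\oline\mu(\lambda)$.
\end{itemize}
In this case the analytic extension of $\psi$ is pointwise bounded.
\end{thm}

The second result takes place on the group $\R_\tau:=\R\rtimes\{\1,\tau\}$,
where $\tau(t)=-t$. A positive definite function $f$ on $\R_\tau$ is
\emph{reflection positive with respect to $[0,\beta/2]$} if the kernel
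$f(s+t,\tau)$ is positive definite on this interval.

\begin{thm}[Extension to $\R_\tau$; {\cite[Thm.~4.5, Cor.~4.6]{NO19}}]
\label{thm:rp}
If $\psi$ satisfies the conditions of Theorem~\ref{thm:kms}, then there is a
pointwise continuous, $2\beta$-periodic, positive definite function
$f\colon\R_\tau\to\Bil(V)$, reflection positive with respect to $[0,\beta/2]$,
such that
\[ f(t,\tau)=\psi(it)\ \text{ for }\ 0\le t\le\beta,\qquad
   f(t+\beta,\tau)=\oline{f(t,\tau)}\ \text{ for }\ t\in\R. \]
\end{thm}

We derive both theorems from the measure
$d\nu(\lambda):=e^{-\beta\lambda/2}\,d\mu(\lambda)$. Its Fourier transform is
$\psi(t+i\beta/2)$, and (iii) says that this function is real.

Section~\ref{sec:kms} proves Theorem~\ref{thm:kms}. In \cite{NO19}, the operator
$J$ is built from $\Delta^{1/2}$ on a total subset of the
Gelfand--Naimark--Segal (GNS) space of $\psi$. It must then be shown to be
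isometric, to commute with the group and to be an involution. We use the GNS
space of the real function $\psi(t+i\beta/2)$ instead, where $J$ is complex
conjugation. Condition (iii) follows from the uniqueness of Fourier transforms,
with no modular computation. The one analytic difficulty is the finiteness of an
exponential moment. It is quoted in \cite{NO19} from \cite[Lemma~B.4]{NO15}, and
we prove it in Lemma~\ref{lem:strip}.

The larger saving is in Section~\ref{sec:rp}. With the \emph{triangle wave}
$c(t):=\beta/2-\operatorname{dist}(t,2\beta\Z)$, the function in
Theorem~\ref{thm:rp} is
\begin{equation}\label{eq:f}
 f(t,\1)=\int_\R e^{|\lambda|c(t)}\,d\nu(\lambda),\qquad
 f(t,\tau)=\int_\R e^{\lambda c(t)}\,d\nu(\lambda).
\end{equation}
It is positive definite because $c$ is the autocorrelation of a square wave.
The proof in \cite{NO19} uses a description of standard subspaces by
contractions, a complex structure on $V$, operator-valued Fourier series and a
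product theorem for commuting operator-valued kernels (Appendix~B and Lemmas 4.2,
4.4 and A.6 there). None of these is needed for \eqref{eq:f}.
Corollary~\ref{cor:op} checks that \eqref{eq:f} recovers the operator formula of
\cite[Thm.~4.5]{NO19}. Appendix~\ref{sec:app} contains three standard background
facts, with proofs.

\medskip

The two theorems reappear in \cite[Thms.~5.1.7, 5.2.3]{NO18}, and the first also
in \cite[Thm.~1.33]{Ne25}. The related characterization of the modular group of
a standard subspace by the KMS condition is due to Rieffel and Van Daele
\cite[\S3]{RvD77}; see also \cite{Lo08} and \cite[\S1.4]{CLL26}. Several of our
ingredients are known. Reality on the middle line is in \cite[Prop.~3.5]{RvD77}.
For real-valued $\psi(it)$, the measure $\nu$ and its GNS representation occur in
\cite[Rems.~2.5, 2.6]{NO15}, which builds on Klein and Landau \cite{KL81}. The
passage from $\Fix(J)$ to the standard subspace by $\Delta^{-1/4}$ is in
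\cite{NO17} and \cite[Prop.~2.1]{NOO20}. For states, the spectral form of the KMS
condition can be found in \cite[\S5.3.1]{BR97}. Lemma~\ref{lem:strip} belongs to
the classical theory of characteristic functions (see \cite{Lu70}), and its proof
is Pringsheim's argument on power series with positive coefficients. Measuring
distance on a circle by the overlap of half circles is classical
\cite[\S6.4]{DL97}, and exponentiating such a distance goes back to Schoenberg
\cite{Sch38}. The contribution of this note is to base both proofs on $\nu$ and
to find the formula \eqref{eq:f}.

\medskip\noindent
\textbf{Notation:} Scalar products are antilinear in the first argument, and a
\emph{conjugation} is an antiunitary involution. We put
$e_a(\lambda):=e^{a\lambda}$ and $r(\lambda):=-\lambda$, so that the relation in
(iii) reads $r_*\mu=e_{-\beta}\oline\mu$.

For a $\Bil^+(V)$-valued measure $\mu$ on $\R$, each
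$\mu^{v,w}:=\mu(\cdot)(v,w)$ is a finite complex Borel measure, hence regular. A
function is \emph{$\mu$-integrable} if it is integrable for every $\mu^{v,v}$. It
is then integrable for every $\mu^{v,w}$, because positivity gives
$2|\mu^{v,w}|\le\mu^{v,v}+\mu^{w,w}$. We write
$\hat\mu(z):=\int_\R e^{iz\lambda}\,d\mu(\lambda)$ wherever this integral exists.

\section{KMS functions and the middle line}\label{sec:kms}

We first determine which Fourier transforms extend to the strip.

\begin{lem}\label{lem:strip}
Let $\mu$ be a $\Bil^+(V)$-valued measure on $\R$. Then $\hat\mu|_\R$ has an
analytic extension if and only if $e_{-\beta}$ is $\mu$-integrable. The extension
is then unique, equal to $\hat\mu$, and pointwise bounded.
\end{lem}

\begin{proof}
On $\oline{\cS_\beta}$ we have $|e^{iz\lambda}|\le1+e^{-\beta\lambda}$. So if
$e_{-\beta}$ is $\mu$-integrable, then $\hat\mu$ is a pointwise bounded analytic
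extension. The difference of two analytic extensions, continued by $0$ to the
lower half plane, is pointwise holomorphic by Morera's Theorem, hence zero.

Conversely, suppose that an analytic extension $\psi$ exists. Fix $v\in V$ and
let $\sigma_+$ and $\sigma_-$ be the restrictions of $\mu^{v,v}$ to $[0,\infty)$
and $(-\infty,0)$. Then $\hat\sigma_\pm$ is continuous for $\pm\Im z\ge0$ and
holomorphic for $\pm\Im z>0$. The two expressions in
\[ g(z):=\begin{cases}
 \hat\sigma_-(iz)=\int e^{z|\lambda|}\,d\sigma_-(\lambda)
   &\text{for }\Re z\le0,\\[2pt]
 \psi(iz)(v,v)-\hat\sigma_+(iz)&\text{for }0\le\Re z\le\beta
 \end{cases} \]
agree on $i\R$. Thus $g$ is continuous and, by Morera's Theorem, holomorphic for
$\Re z<\beta$. Its Taylor series at $-1$ therefore represents it at every
$y\in[0,\beta)$. All terms are nonnegative, so we may sum under the integral:
\[ g(y)=\sum_{n=0}^\infty\frac{(y+1)^n}{n!}
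   \int|\lambda|^ne^{-|\lambda|}\,d\sigma_-(\lambda)
   =\int e^{y|\lambda|}\,d\sigma_-(\lambda). \]
As $y\uparrow\beta$, monotone convergence gives
$\int e_{-\beta}\,d\sigma_-=g(\beta)<\infty$. Since $e_{-\beta}\le1$ on
$[0,\infty)$, the function $e_{-\beta}$ is $\mu^{v,v}$-integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kms}]
(i) $\Rightarrow$ (iii): By Lemma~\ref{lem:gns}, $\psi$ is the Fourier transform
of a unique $\Bil^+(V)$-valued measure $\mu$. By Lemma~\ref{lem:strip},
$e_{-\beta}$ is $\mu$-integrable,
\begin{equation}\label{eq:strip}
 \psi=\hat\mu\quad\text{on}\quad\oline{\cS_\beta},
\end{equation}
and this function is pointwise bounded. Now $\psi(t+i\beta)$ and
$\oline{\psi(t)}$ are the Fourier transforms of $e_{-\beta}\mu$ and
$r_*\oline\mu$. These measures therefore coincide, and complex conjugation
gives (iii).

(iii) $\Rightarrow$ (ii): By (iii),
$\int e_{-\beta}\,d\mu^{v,v}=\mu^{v,v}(\R)<\infty$. Hence $\nu:=e_{-\beta/2}\mu$
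is a $\Bil^+(V)$-valued measure such that
\begin{equation}\label{eq:nu}
 e_{\pm\beta/2}\ \text{ are $\nu$-integrable}\qquad\text{and}\qquad
 r_*\nu=e_{\beta/2}\,r_*\mu=\oline\nu.
\end{equation}
On $\R$, the function $\hat\nu$ is thus real-valued, and it is positive definite
by Lemma~\ref{lem:int}. Lemma~\ref{lem:gns} provides a linear map
$k\colon V\to\cH$, a selfadjoint operator $L$ with spectral measure $P$, and a
conjugation $J$ with
\[ \nu^{v,w}=\la k(v),P(\cdot)k(w)\ra,\qquad Jk=k,\qquad JLJ=-L. \]
Put $\Delta:=e^{-\beta L}$. Then $J\Delta J=\Delta^{-1}$, so $\Delta$ is the
modular operator of the standard subspace $V_1:=\Fix(J\Delta^{1/2})$
(Lemma~\ref{lem:std}). By \eqref{eq:nu}, $k(V)$ lies in the domains of
$\Delta^{1/4}$ and $\Delta^{-1/4}$. Hence $j:=\Delta^{-1/4}k$ maps $V$ into
$\cD(\Delta^{1/2})$, and
\[ J\Delta^{1/2}j=J\Delta^{1/4}k=\Delta^{-1/4}Jk=j \]
shows that $j(V)\subseteq V_1$. Finally,
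\[ \la j(v),\Delta^{-it/\beta}j(w)\ra
 =\int_\R e^{it\lambda}e^{\beta\lambda/2}\,d\nu^{v,w}(\lambda)=\psi(t)(v,w). \]

(ii) $\Rightarrow$ (i): Write $\Delta=e^{-\beta L}$, let $P$ be the spectral
measure of $L$, and put $\mu^{v,w}:=\la j(v),P(\cdot)j(w)\ra$, so that
$\psi=\hat\mu$ on $\R$. As $j(V)\subseteq\cD(\Delta^{1/2})$, the function
$e_{-\beta}$ is $\mu$-integrable, and $\hat\mu$ is an analytic extension by
Lemma~\ref{lem:strip}. We have $\Delta^{1/2}j=Jj$, and $J$ commutes with
$e^{itL}$ because $JLJ=-L$ (Lemma~\ref{lem:std}). Therefore
\begin{align*}
 \hat\mu(t+i\beta)(v,w)&=\la\Delta^{1/2}j(v),e^{itL}\Delta^{1/2}j(w)\ra\\
 &=\la Jj(v),Je^{itL}j(w)\ra=\oline{\psi(t)(v,w)}.\qedhere
\end{align*}
\end{proof}

\section{Reflection positivity and the triangle wave}\label{sec:rp}

In this section we show that \eqref{eq:f} has the properties stated in
Theorem~\ref{thm:rp}, and then express it in terms of operators. The triangle
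wave satisfies $c(t)=\beta/2-|t|$ for $|t|\le\beta$, and $c(t+\beta)=-c(t)$ for
all $t$.

\subsection{Construction of the extension}

\begin{lem}\label{lem:wave}
For each $\lambda\in\R$, the function $h_\lambda$ on $\R_\tau$ given by
\[ h_\lambda(t,\1):=e^{|\lambda|c(t)},\qquad
   h_\lambda(t,\tau):=e^{\lambda c(t)} \]
is positive definite.
\end{lem}

\begin{proof}
The action $(t,\tau^\eps).x=t+(-1)^\eps x$ on the circle $\R/2\beta\Z$ preserves
arc length, so it defines a unitary representation $\pi$ on $L^2(\R/2\beta\Z)$.
Let $q$ equal $\frac12$ on the half circle $|x|<\beta/2$ and $-\frac12$ on the
other half. Then $q$ is fixed by $\tau$. For $|t|\le\beta$, it differs from its
translate by $t$ on a set of length $2|t|$, so that
\[ \la q,\pi(t,\tau^\eps)q\ra
   =\tfrac14(2\beta-2|t|)-\tfrac14\cdot2|t|=c(t). \]
Thus the two functions $p_\pm(t,\tau^\eps):=(\pm1)^\eps c(t)$ are diagonal matrix
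coefficients of the unitary representations $(\pm1)^\eps\pi(t,\tau^\eps)$, and
hence positive definite. For $\pm\lambda\ge0$ we have
$h_\lambda=\sum_{n\ge0}|\lambda|^np_\pm^n/n!$, which is positive definite by
Schur's Product Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rp}]
Let $\mu$ and $\nu$ be as in \eqref{eq:strip} and \eqref{eq:nu}. We have
$0<h_\lambda\le e^{\beta|\lambda|/2}$, and this bound is $\nu$-integrable. So
$f:=\int_\R h_\lambda\,d\nu(\lambda)$, which is the function \eqref{eq:f}, is
well defined, pointwise continuous and $2\beta$-periodic. It is positive definite
by Lemmas~\ref{lem:wave} and~\ref{lem:int}. From $c(t+\beta)=-c(t)$ and
$r_*\nu=\oline\nu$ we get $f(t+\beta,\tau)=\oline{f(t,\tau)}$. For
$0\le t\le\beta$,
\[ f(t,\tau)=\int_\R e^{\lambda(\beta/2-t)}\,d\nu(\lambda)
   =\int_\R e^{-t\lambda}\,d\mu(\lambda)=\psi(it). \]
In particular $f(s+t,\tau)=\int_\R e^{-s\lambda}e^{-t\lambda}\,d\mu(\lambda)$ for
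$s,t\in[0,\beta/2]$, and this kernel is positive definite by Lemma~\ref{lem:int}.
\end{proof}

\subsection{The operator-valued form}

Theorem~4.5 of \cite{NO19} specifies the extension in terms of an operator $C$.
It is the case of the following corollary in which $V$ is a standard subspace and
$\Im\la v,w\ra=\Re\la v,Cw\ra$. Bars over operators refer to the complex
conjugation of $V_\C$.

\begin{cor}\label{cor:op}
Let $C$ be a skew-symmetric operator on a real Hilbert space $V$ with
$0<\|Cv\|<\|v\|$ for $v\ne0$, and let $C=I|C|$ be its polar decomposition. Define
$\varphi\colon\R\to B(V_\C)$ by
\[ \varphi(t)=(\1+iC)^{1-t/\beta}(\1-iC)^{t/\beta}\ \text{ for }\ 0\le t\le\beta,
   \qquad\varphi(t+\beta)=\oline{\varphi(t)}, \]
and write $\varphi=u^++iIu^-$ with $u^\pm(t+\beta)=\pm u^\pm(t)$. Then
\[ (t,\tau^\eps)\mapsto u^+(t)+(iI)^\eps u^-(t) \]
is weak operator continuous, positive definite, and reflection positive with
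respect to $[0,\beta/2]$.
\end{cor}

\begin{proof}
None of $0,\pm1$ is an eigenvalue of the selfadjoint contraction $iC$. Hence
$iC=\tanh(\beta M/2)$ for an injective selfadjoint operator $M$ on $V_\C$, and we
have $\sgn M=iI$ and $\oline M=-M$. With the spectral measure $Q$ of $M$, put
\[ d\nu^{v,w}(\lambda):=\cosh(\beta\lambda/2)^{-1}\,\la v,dQ(\lambda)w\ra. \]
Then $e_{\pm\beta/2}$ are $\nu$-integrable and $r_*\nu=\oline\nu$. So
$\mu:=e_{\beta/2}\nu$ satisfies Theorem~\ref{thm:kms}(iii), and
Theorem~\ref{thm:rp} applies to $\hat\mu$. Formula \eqref{eq:f} becomes
$f(g)(v,w)=\la v,F(g)w\ra$ with the following bounded functions of $M$:
\[ F(t,\1)=\frac{e^{c(t)|M|}}{\cosh(\beta M/2)},\qquad
   F(t,\tau)=\frac{e^{c(t)M}}{\cosh(\beta M/2)}. \]
As $V$ spans $V_\C$, the function $F$ has the three asserted properties.

It remains to identify $F$. From $\1\pm iC=e^{\pm\beta M/2}/\cosh(\beta M/2)$ we
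get $F(t,\tau)=\varphi(t)$ on $[0,\beta]$. This extends to all $t$ because a
shift by $\beta$ conjugates both sides. Taking the $\beta$-periodic and
$\beta$-antiperiodic parts and using $iI=\sgn M$, we find
\[ u^+(t)=\frac{\cosh(c(t)|M|)}{\cosh(\beta M/2)},\qquad
   u^-(t)=\frac{\sinh(c(t)|M|)}{\cosh(\beta M/2)}. \]
Hence $u^+(t)+u^-(t)=F(t,\1)$.
\end{proof}

\appendix
\section{Background on kernels and standard subspaces}\label{sec:app}

The following facts are well known (cf.\ \cite{NO15,Lo08}). None of them involves
the KMS condition.

\begin{lem}[GNS construction]\label{lem:gns}
Let $\psi\colon\R\to\Bil(V)$ be pointwise continuous and positive definite. Then
$\psi=\hat\mu$ for a unique $\Bil^+(V)$-valued measure $\mu$. It has the form
$\mu^{v,w}=\la k(v),P(\cdot)k(w)\ra$, where $P$ is the spectral measure of a
selfadjoint operator $L$ on a Hilbert space $\cH$ and $k\colon V\to\cH$ is
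linear. If $\psi$ is real-valued, then there is also a conjugation $J$ with
$Jk=k$ and $JLJ=-L$.
\end{lem}

\begin{proof}
By positive definiteness, there is a complex Hilbert space $\cH$ with a total
family of vectors $K_{t,v}$, linear in $v$, such that
$\la K_{s,v},K_{t,w}\ra=\psi(s-t)(v,w)$. The shifts $U_sK_{t,v}:=K_{t-s,v}$ define
a weakly continuous unitary group, so $U_s=e^{isL}$ by Stone's Theorem. For
$k(v):=K_{0,v}$ we have $\psi(t)(v,w)=\la k(v),U_tk(w)\ra$. This gives
$\psi=\hat\mu$, and a finite complex measure is determined by its Fourier
transform.

If $\psi$ is real-valued, then $\cH$ is the complexification of the closed real
span of the $K_{t,v}$. This span is $U$-invariant, so the complex conjugation $J$
commutes with every $U_t$. This means that $JLJ=-L$.
\end{proof}

\begin{lem}[Integrals of kernels]\label{lem:int}
Let $\mu$ be a $\Bil^+(V)$-valued measure on $\R$. Let $K_\lambda$,
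$\lambda\in\R$, be scalar positive definite kernels on a set $X$ such that each
function $\lambda\mapsto K_\lambda(x,y)$ is continuous and $\mu$-integrable. Then
the kernel $\int_\R K_\lambda\,d\mu(\lambda)$ is positive definite.
\end{lem}

\begin{proof}
Every Riemann sum $\sum_nK_{\lambda_n}(x,y)\,\mu(E_n)(v,w)$ is a positive definite
kernel on $X\times V$, by Schur's Product Theorem. Pointwise limits give the
integrals over $[-R,R]$, and then the integral over $\R$.
\end{proof}

\begin{lem}[Modular objects]\label{lem:std}
A pair $(\Delta,J)$ consists of the modular objects of a standard subspace $W$ if
and only if $\Delta$ is injective, positive and selfadjoint, $J$ is a
conjugation, and $J\Delta J=\Delta^{-1}$. In this case $W=\Fix(J\Delta^{1/2})$.
\end{lem}

\begin{proof}
Let $W$ be standard. The squared graph norm of $S_W$ at $\xi+i\eta$ is
$2\|\xi\|^2+2\|\eta\|^2$, so $S_W$ is closed. It is injective with dense range, so
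$\Delta$ is injective and $J$ is antiunitary. Uniqueness of the polar
decomposition, applied to $S_W=S_W^{-1}=J^{-1}(J\Delta^{-1/2}J^{-1})$, gives
$J=J^{-1}$ and $J\Delta J=\Delta^{-1}$.

Conversely, for such a pair, the closed and densely defined antilinear operator
$S:=J\Delta^{1/2}$ satisfies $S=\Delta^{-1/2}J=S^{-1}$. Hence $W:=\Fix(S)$ is
closed and $\cD(S)=W\oplus iW$. So $W$ is standard and $S_W=S$.
\end{proof}

\end{document}
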